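\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
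\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Tropical expansions through toric charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carocci and Nabijou proved that each irreducible component of a tropical expansion is a toric variety bundle over the interior of a stratum of the original variety, and over the whole stratum when a polyhedral criterion holds. Their proofs use Artin fans and gerbes. We give a short direct proof of both theorems: in each toric chart we write down monomial coordinates on the fibres, and observe that a change of chart multiplies them by units. These units also give the quotient presentation and a closed formula for the line bundles in it. The same charts show that the polyhedral criterion is necessary, a question left open in the original paper.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent A polyhedral subdivision of the tropicalisation of a toroidal embedding $(X|D)$ determines a degeneration of $X$, called a tropical expansion. Expansions serve as targets in logarithmic Gromov--Witten and Donaldson--Thomas theory \cite{Ran22,MR24}. Their irreducible components were described by Carocci and Nabijou \cite{CN22}. This paper gives an elementary proof of that description.

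\subsection{Results}
Each vertex $v$ of the subdivision gives a component $Y_v$ of the expansion and a collapsing map
\[ \rho_v\colon Y_v\to X_v \]
to a closed stratum of $X$. Let $\sigma_v$ be the cone of this stratum and $X_v^\circ$ its interior. The directions in $\sigma_v$ of the polyhedra at $v$ form a fan $\Phi_v$, the fibre fan. We reprove the two main theorems of \cite{CN22}.

\begin{customthm}{A}[Theorem~\ref{thm:interior}]\label{thm:A}
Put $Y_v^\bullet=\rho_v^{-1}(X_v^\circ)$. Then $Y_v^\bullet\to X_v^\circ$ is a toric variety bundle with fibre fan $\Phi_v$ and the standard mixing collection. It is the good quotient by a torus of an open subset of an explicit direct sum of line bundles. When $\Phi_v$ is the normal fan of a lattice polyhedron, it is a fibrewise GIT quotient of such a sum.
\end{customthm}

The condition in the last sentence is implicit in \cite{CN22}, where fibrewise GIT quotients are defined only when the fibre is a GIT quotient of affine space. It covers all of those cases and cannot be dropped (Remark~\ref{rmk:git}).

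\begin{customthm}{B}[Theorem~\ref{thm:closed}, Proposition~\ref{prop:formula}]\label{thm:B}
Let $\Upsilon/\omega_v\to\Sigma/\sigma_v$ be the tropicalisation of $\rho_v$. Suppose that it has a section $s$, embedding $\Sigma/\sigma_v$ as a subcomplex, such that
\[ \Upsilon/\omega_v=s(\Sigma/\sigma_v)+\Phi_v. \]
Then $Y_v\to X_v$ is a toric variety bundle with fibre fan $\Phi_v$, and has quotient presentations as in Theorem~\ref{thm:A}. For smooth $X$, the line bundles are given by explicit piecewise-linear functions.
\end{customthm}

Both theorems come from one formula. Let $x$ denote the monomials of a toric chart on $X$, let $t$ denote those on the base of the degeneration, and let $\varphi$ be the linear map recording the position of $v$. The fibres of $\rho_v$ have coordinates
\[ y^m=x^{m\circ\kappa}\,t^{-m\circ\varphi}, \]
where $\kappa$ is the identity in Theorem~\ref{thm:A} and the projection along $s$ in Theorem~\ref{thm:B}. A change of chart leaves $t$ alone and multiplies $x^{m\circ\kappa}$ by a unit. The transition functions therefore lie in the torus.

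The charts also answer the question raised in \cite[Remark~4.13]{CN22}. The following result is not used in the proofs above.

\begin{customthm}{C}[Theorem~\ref{thm:converse}]\label{thm:C}
If $\rho_v$ is a toric variety bundle, then the hypothesis of Theorem~\ref{thm:B} holds.
\end{customthm}

\subsection{Context}
The only earlier proofs of Theorems~\ref{thm:A} and~\ref{thm:B} that we know are those of \cite{CN22}. They develop a theory of isotropic cone complexes and their Artin fans, and exhibit $\rho_v$ as the pullback of a universal bundle by comparing gerbes. For Theorem~\ref{thm:B} a further gerbe must be constructed and trivialised. We compute the cocycle of the bundle instead. This needs only the fan of a toric orbit closure, and the fact that a function without zeros or poles on a normal variety is a unit. We adopt the definitions of \cite{CN22} and use none of its results.

The ingredients are not new. Charts for toroidal modifications go back to \cite{KKMSD}. For toric $X$ the components are orbit closures, as in \cite{NS06}, and Theorem~\ref{thm:B} is the theorem on split fans \cite[Theorem~3.3.19]{CLS}. The position map and the lattice projection \eqref{eq:q} come from \cite{CN24}, where the open strata of an expansion are shown to be torus bundles by local reduction to the toric case. The quotient presentation is the construction of Cox \cite{Cox95} in families. The proof of Theorem~\ref{thm:C} follows the usual orbit analysis of fibres of toric morphisms; see \cite{HLY02}, and \cite[Section~3.2]{Nob12} for a closely related splitting criterion for toric fibrations with irreducible fibres.

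\section{Toroidal preliminaries}

\noindent We work over an algebraically closed field $\kk$. Cones are rational, polyhedral and strictly convex.

\subsection{Toric varieties}\label{sec:toric}
A cone $\sigma$ spans a lattice $N_\sigma$ with dual $M_\sigma$, and we put $U_\sigma=\Spec\kk[\sigma^\vee\cap M_\sigma]$. For a fan $\Delta$ we write $Z_\Delta$ for its toric variety, and $O(\delta)$ and $V(\delta)$ for the orbit and orbit closure of $\delta\in\Delta$.

Recall from \cite[Section~3.1]{Ful93} that $V(\delta)$ is the toric variety whose fan consists of the images, modulo $N_\delta$, of the cones containing $\delta$. Its characters are the restrictions of the characters $\chi^m$ with $m\in\delta^\perp$. In particular, a face $\sigma'\subseteq\sigma$ gives $V(\sigma')=U_{\sigma/\sigma'}\subseteq U_\sigma$.

\subsection{Toroidal embeddings}
A \textbf{toroidal embedding} $(X|D)$ is a normal variety with a reduced divisor, which is Zariski-locally the pullback of an affine toric variety and its boundary along a smooth morphism. Its tropicalisation $\Sigma$ is a cone complex with one cone $\sigma$ for each locally-closed stratum $X_\sigma^\circ$. We write $X_\sigma$ for the closure of this stratum, and $n_i$ for the primitive generator of the ray belonging to a component $D_i$ of $D$.

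By the construction of $\Sigma$, each point of $X_\sigma^\circ$ has a neighbourhood $U$ with a smooth morphism
\[ p\colon U\to U_\sigma,\qquad p^{-1}(O(\sigma'))=U\cap X_{\sigma'}^\circ\ \text{ for all faces }\sigma'\subseteq\sigma. \]
We call this a \textbf{$\sigma$-chart}, and call the rational functions $x^m=p^*\chi^m$, for $m\in M_\sigma$, its \textbf{monomials}. Since $p$ is smooth, $p^{-1}(V(\sigma'))=U\cap X_{\sigma'}$ as reduced schemes, and the divisor of $x^m$ on $U$ is $\sum_{n_i\in\sigma}\langle m,n_i\rangle D_i$.

\begin{lemma}\label{lem:unit}
Let $\xi\in X_{\sigma''}^\circ$ lie in a $\sigma$-chart and a $\sigma'$-chart, with monomials $x$ and $x'$. If $m\in M_\sigma$ and $m'\in M_{\sigma'}$ agree on the common face $\sigma''$, then $x^m/(x')^{m'}$ is a unit at $\xi$.
\end{lemma}

\begin{proof}
The components of $D$ through $\xi$ correspond to the rays of $\sigma''$. So the ratio has order zero along every prime divisor through $\xi$, and $X$ is normal.
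\end{proof}

\subsection{Toroidal modifications}
An \textbf{open subdivision} $\Sigma^\dag\to\Sigma$ is a map of cone complexes which is injective on supports and embeds each lattice as a saturated sublattice. The cones landing in $\sigma$ form a fan $\Sigma^\dag_\sigma$ in $N_\sigma$. The associated \textbf{open toroidal modification} is the birational morphism $X^\dag\to X$ given over each $\sigma$-chart by
\begin{equation}\label{eq:mod}
X^\dag|_U=U\times_{U_\sigma}Z_{\Sigma^\dag_\sigma},
\end{equation}
with strata pulled back from the toric strata; compare \cite[Chapter~II, Section~2]{KKMSD}.

This is the definition of \cite[Section~1.6]{CN22}, read in a chart. There $X^\dag$ is pulled back from a morphism of Artin fans, and over the cone $\sigma$ that morphism is the quotient of $Z_{\Sigma^\dag_\sigma}\to U_\sigma$ by the dense torus.

\section{Tropical expansions}

\subsection{Components}
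A \textbf{tropical expansion} over a cone $\tau$ is an open subdivision $\Upsilon\to\Sigma\times\tau$ in which every cone surjects onto a face of $\tau$, and does so on lattices as well. It gives a modification
\[ \Xcal_\Upsilon\to X\times U_\tau. \]
The fibre over the fixed point of $U_\tau$ has one component $Y_v$ for each cone $\omega_v\in\Upsilon$ mapping isomorphically onto $\tau$, namely the closed stratum of $\omega_v$.

Fix such a cone. Let $\sigma_v\in\Sigma$ be the smallest cone containing its image, and put
\[ X_v=X_{\sigma_v},\qquad X_v^\circ=X_{\sigma_v}^\circ,\qquad N=N_{\sigma_v},\qquad M=M_{\sigma_v}. \]
The projection to $X$ restricts to $\rho_v\colon Y_v\to X_v$. The cone $\omega_v$ is the graph over $\tau$ of a linear map $\varphi\colon N_\tau\to N$, the \textbf{tropical position map}.

\subsection{Fibre fan}
For each cone $\sigma\supseteq\sigma_v$ of $\Sigma$, the surjection
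\begin{equation}\label{eq:q}
q\colon N_\sigma\times N_\tau\to N_\sigma,\qquad (n,f)\mapsto n-\varphi(f)
\end{equation}
has the graph $N_{\omega_v}$ as its kernel. We therefore obtain a fan in $N_\sigma$:
\[ \Delta_\sigma=\{\,q(\omega) : \omega\in\Upsilon,\ \omega_v\subseteq\omega\subseteq\sigma\times\tau\,\}. \]
As $\varphi$ takes values in $N$, the projection $N_\sigma\to N_\sigma/N$ sends $\Delta_\sigma$ into $\sigma/\sigma_v$. These maps glue to the map of star complexes $\Upsilon/\omega_v\to\Sigma/\sigma_v$, and $\Delta_\sigma$ consists of the cones which map into $\sigma/\sigma_v$.

The \textbf{fibre fan} is $\Phi_v=\Delta_{\sigma_v}$. It is a fan in $N$, and consists of the cones of $\Upsilon/\omega_v$ which map to the origin.

\section{Toric variety bundles and fibrewise GIT}

\noindent Let $\Phi$ be a fan in a lattice $N$ with dual $M$. Write $Z=Z_\Phi$, and let $T\subseteq Z$ be the dense torus.

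\subsection{Toric variety bundles}

\begin{definition}\label{def:bundle}
A morphism $Y\to B$ is a \textbf{toric variety bundle} with fibre fan $\Phi$ if $B$ is covered by open sets $W$ with isomorphisms $Y|_W\cong W\times Z$ over $W$, whose projections $y$ to $Z$ are related on overlaps by
\[ y=u\cdot y',\qquad u\colon W\cap W'\to T. \]
For $m\in M$, let $L(m)$ be the line bundle on $B$ whose fibre coordinates change by $u^m=u^*\chi^m$. The homomorphism $L\colon M\to\Pic B$ is the \textbf{mixing collection}.
\end{definition}

The sets $W\times T$ glue to a principal $T$-bundle $P\subseteq Y$, and $Y=(P\times Z)/T$. So this is the notion of \cite{SU03} and \cite[Definition~3.1, Construction~3.2]{CN22}. Our sign convention is that if $u^m=g/g'$ for local equations $g,g'$ of a Cartier divisor, then $L(m)$ is the line bundle of that divisor.

\subsection{Fibrewise GIT}
Let $Y\to B$ be as above. Choose vectors $w_1,\dots,w_l\in N$ which begin with a basis $w_1,\dots,w_r$ and include the primitive generator of every ray of $\Phi$. They define a surjection $\beta\colon\Gm^l\to T$, whose kernel $G$ is a torus. With $m_1,\dots,m_r\in M$ the dual basis, put
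\[ E=L(m_1)\oplus\dots\oplus L(m_r)\oplus\OO_B^{\oplus(l-r)}. \]
The group $G\subseteq\Gm^l$ scales the fibre coordinates $z_1,\dots,z_l$. For $\eta\in\Phi$, let $E_\eta\subseteq E$ be the open set where $z_i\neq0$ for all $w_i\notin\eta$. For a character $\theta$ of $G$, the \textbf{fibrewise GIT quotient} $E\git_\theta G$ is the relative $\Proj$ of the graded $\OO_B$-algebra whose degree $d$ part consists of the functions on $E$ of weight $d\theta$.

\begin{proposition}\label{prop:git}
\leavevmode
\begin{enumerate}
\item The bundle $Y$ is the good quotient of $\bigcup_{\eta\in\Phi}E_\eta$ by $G$.
\item Suppose that $\Phi$ is the normal fan of a full-dimensional lattice polyhedron $\Pi\subseteq M_\R$. Choose the $w_i$ in the support of $\Phi$, which is possible because a full-dimensional cone contains a lattice basis. Put $a_i=-\min_\Pi w_i$, and let $\theta$ be the restriction to $G$ of the character $(a_1,\dots,a_l)$. Then $Y=E\git_\theta G$.
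\end{enumerate}
\end{proposition}

\begin{proof}
The transition functions of $E$ are $(u^{m_1},\dots,u^{m_r},1,\dots,1)$, and $\beta$ sends these to $u$. So it suffices to prove both claims when $B$ is a point, equivariantly with respect to $\beta$.

(1) The invariant Laurent monomials are $\beta^*\chi^m=\prod z_i^{\langle m,w_i\rangle}$ for $m\in M$. Such a monomial is regular on $E_\eta$ exactly when $m\in\eta^\vee$. Thus the affine quotient of $E_\eta$ is the affine open subset of $Z$ given by $\eta$. If $m\in\eta^\vee$ cuts out the face $\eta\cap\eta'$, then the locus in $E_\eta$ where $\beta^*\chi^m\neq0$ is $E_{\eta\cap\eta'}=E_\eta\cap E_{\eta'}$. Hence these quotients glue to a good quotient, equal to $Z$.

(2) The Laurent monomials of weight $d\theta$ are $\prod z_i^{\langle m,w_i\rangle+da_i}$. For $d\geq0$, such a monomial is a polynomial exactly when $(m,d)$ lies in the closed cone $C$ over $\Pi\times\{1\}$. The graded algebra is thus $\kk[C\cap(M\times\Z)]$, whose $\Proj$ is the toric variety of the normal fan of $\Pi$ \cite[Section~7.1]{CLS}. The torus $\Gm^l$ scales this monomial by $\beta^*\chi^m$ times a factor depending only on $d$, so it acts on the $\Proj$ through $\beta$.
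\end{proof}

\begin{remark}\label{rmk:git}
In \cite[Section~3.4.1]{CN22} the fibre $Z$ is taken to be a toric GIT quotient of affine space. The fan of such a quotient is the normal fan of a polyhedron \cite[Section~14.2]{CLS}, so part (2) applies.

For other fibres only part (1) can be expected. Let $\Sigma=\R_{\geq0}^2$ and $\tau=\R_{\geq0}$. Let $\Upsilon$ consist of the three two-dimensional cones joining $\omega_v=\R_{\geq0}(1,1,1)$ to the coordinate rays, together with their faces. Then $Z_{\Phi_v}$ is $\PP^2$ minus its three fixed points. This is not complete and has only constant functions, so it is not the $\Proj$ of a finitely generated graded algebra.
\end{remark}

\section{Expansion components}

\noindent From now on $Z=Z_{\Phi_v}$, with dense torus $T$. We write $t^c$, for $c\in M_\tau$, for the characters of $U_\tau$.

\subsection{Local model}

\begin{proposition}\label{prop:local}
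Take a $\sigma$-chart $U$ with $\sigma\supseteq\sigma_v$, and put $W=U\cap X_v$. Then
\[ \rho_v^{-1}(W)=W\times_{U_{\sigma/\sigma_v}}Z_{\Delta_\sigma}, \]
where $Z_{\Delta_\sigma}\to U_{\sigma/\sigma_v}$ is the toric morphism given by $N_\sigma\to N_\sigma/N$. For $m\in M_\sigma$, the character $\chi^m$ of $Z_{\Delta_\sigma}$ pulls back to the restriction to $Y_v$ of the rational function $x^m\,t^{-m\circ\varphi}$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:mod} to the chart $p\times\mathrm{id}$ of $X\times U_\tau$. Over $U$ we get
\[ \Xcal_\Upsilon|_U=U\times_{U_\sigma}Z_{\Upsilon_{\sigma\times\tau}},\qquad Y_v|_U=U\times_{U_\sigma}V(\omega_v). \]
By Section~\ref{sec:toric} and \eqref{eq:q} we have $V(\omega_v)=Z_{\Delta_\sigma}$, and its character $\chi^m$ is the restriction of the character $m\circ q=(m,-m\circ\varphi)$.

It remains to identify the map $V(\omega_v)\to U_\sigma$. Let $m\in\sigma^\vee\cap M_\sigma$. The image of $\omega_v$ meets the relative interior of $\sigma_v$, so the character $(m,0)$ vanishes on $V(\omega_v)$ unless $m\in\sigma_v^\perp$. In that case $(m,0)=m\circ q$ restricts to $\chi^m$. So the map is the stated toric morphism to $V(\sigma_v)=U_{\sigma/\sigma_v}$, and the preimage of $V(\sigma_v)$ in $U$ is $W$.
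\end{proof}

\subsection{Toric variety bundles $Y_v^\bullet$}
For $m\in M$ put
\[ D_m=\sum_{n_i\in\sigma_v}\langle m,n_i\rangle D_i. \]
In a $\sigma_v$-chart this divisor has equation $x^m$. The \textbf{standard mixing collection} is $m\mapsto\OO_X(D_m)|_{X_v^\circ}$. Its cocycle $x^m/(x')^m$ records the changes of $\sigma_v$-chart, so it is the collection of \cite[Section~4.3]{CN22}.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:interior}
The morphism $Y_v^\bullet\to X_v^\circ$ is a toric variety bundle with fibre fan $\Phi_v$ and the standard mixing collection. It therefore has the quotient presentations of Proposition~\ref{prop:git}.
\end{theorem}

\begin{proof}
Cover $X_v^\circ$ by $\sigma_v$-charts. For such a chart $W\subseteq X_v^\circ$, and $U_{\sigma_v/\sigma_v}$ is a point. Proposition~\ref{prop:local} gives $\rho_v^{-1}(W)=W\times Z$, where the projection $y$ to $Z$ has coordinates
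\[ y^m=\big(x^m\,t^{-m\circ\varphi}\big)\big|_{Y_v},\qquad m\in M. \]
For two charts the factors involving $t$ are the same, so
\[ y^m=u^m\,(y')^m,\qquad u^m=\big(x^m/(x')^m\big)\big|_{W\cap W'}. \]
The $u^m$ are units by Lemma~\ref{lem:unit} and are multiplicative in $m$, so they define $u\colon W\cap W'\to T$. The morphisms $y$ and $u\cdot y'$ from the integral scheme $(W\cap W')\times Z$ to the separated scheme $Z$ agree at the generic point, hence everywhere. Finally, $u$ is the cocycle of the standard mixing collection.
\end{proof}

\subsection{Components $Y_v$}

\subsubsection{Bundle criterion}
A \textbf{splitting} is an inclusion of a subcomplex $s\colon\Sigma/\sigma_v\to\Upsilon/\omega_v$ which is a section of the projection, and such that the cones of $\Upsilon/\omega_v$ are exactly the sums
\[ s(\sigma/\sigma_v)+\eta,\qquad \sigma\supseteq\sigma_v,\quad\eta\in\Phi_v. \]
This is the hypothesis of Theorem~\ref{thm:B}. Given a splitting, the lattice of $s(\sigma/\sigma_v)$ maps isomorphically onto $N_\sigma/N$, so it is a complement to $N$ in $N_\sigma$. Let
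\[ \kappa_\sigma\colon N_\sigma\to N \]
be the projection along it. Since $s$ respects faces, $\kappa_\sigma$ restricts to $\kappa_{\sigma'}$ whenever $\sigma_v\subseteq\sigma'\subseteq\sigma$.

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:closed}
Given a splitting, $Y_v\to X_v$ is a toric variety bundle with fibre fan $\Phi_v$. Its transition functions between a $\sigma$-chart and a $\sigma'$-chart are
\begin{equation}\label{eq:cocycle}
u^m=\big(x^{m\circ\kappa_\sigma}/(x')^{m\circ\kappa_{\sigma'}}\big)\big|_{W\cap W'}.
\end{equation}
It therefore has the quotient presentations of Proposition~\ref{prop:git}.
\end{theorem}

\begin{proof}
Cover $X_v$ by $\sigma$-charts with $\sigma\supseteq\sigma_v$. The isomorphism $N_\sigma\cong(N_\sigma/N)\times N$ defined by $\kappa_\sigma$ carries $\Delta_\sigma$ to the product fan $(\sigma/\sigma_v)\times\Phi_v$. Hence $Z_{\Delta_\sigma}=U_{\sigma/\sigma_v}\times Z$, and Proposition~\ref{prop:local} gives $\rho_v^{-1}(W)=W\times Z$. As $\kappa_\sigma\circ\varphi=\varphi$, the coordinates on $Z$ are
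\[ y^m=\big(x^{m\circ\kappa_\sigma}\,t^{-m\circ\varphi}\big)\big|_{Y_v},\qquad m\in M. \]
A point of $W\cap W'$ lies in a stratum $X_{\sigma''}^\circ$ with $\sigma''\supseteq\sigma_v$, and on $\sigma''$ both $\kappa_\sigma$ and $\kappa_{\sigma'}$ equal $\kappa_{\sigma''}$. By Lemma~\ref{lem:unit}, the functions \eqref{eq:cocycle} are units. We have $y^m=u^m(y')^m$, and so $y=u\cdot y'$ as before.
\end{proof}

\subsubsection{Determining the mixing collection}
Suppose that $X$ is smooth and that a splitting is given. Let $\gamma$ range over the cones which have $\sigma_v$ as a facet, so that the $X_\gamma$ are the boundary divisors of $X_v$. Let $n_\gamma$ be the primitive generator of the ray of $\gamma$ outside $\sigma_v$. The ray $s(\gamma/\sigma_v)$ is generated by $n_\gamma+b_\gamma$ for a unique $b_\gamma\in N$.

\begin{proposition}\label{prop:formula}
The mixing collection of $Y_v\to X_v$ is
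\[ L(m)=\OO_X(D_m)|_{X_v}\otimes\OO_{X_v}\Big(-\sum_\gamma\langle m,b_\gamma\rangle X_\gamma\Big). \]
\end{proposition}

\begin{proof}
In a $\sigma$-chart $U_\sigma$ is an affine space, whose coordinates pull back to equations $x_i$ of the $D_i$. Since $\kappa_\sigma(n_\gamma)=-b_\gamma$, we have
\[ x^{m\circ\kappa_\sigma}=\prod_{n_i\in\sigma_v}x_i^{\langle m,n_i\rangle}\cdot\prod_{\gamma\subseteq\sigma}x_\gamma^{-\langle m,b_\gamma\rangle}, \]
where $x_\gamma$ is the coordinate belonging to $n_\gamma$. The first product is an equation of $D_m$, and $x_\gamma$ restricts to an equation of $X_\gamma$ in $X_v$. Now apply \eqref{eq:cocycle}.
\end{proof}

Thus $L(m)$ is given by two piecewise-linear functions. The first, on $\Sigma$, equals $m$ on $\sigma_v$ and vanishes on all other rays. The second, on $\Sigma/\sigma_v$, has slope $-\langle m,b_\gamma\rangle$ along $\gamma/\sigma_v$.

\begin{example}
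In \cite[Example~4.15]{CN22}, $\Sigma$ is the quadrant spanned by $n_1$ and $n_2$, and $v$ lies on the second ray. The edges at $v$ have directions $\pm n_2$ and $n_1+n_2$. So $\Phi_v$ is the fan of $\PP^1$ and $b_\gamma=n_2$. We read off $Y_v=\PP_{D_2}(\OO(D_2-D_1)\oplus\OO)$, in agreement with the calculation there.
\end{example}

\subsection{Necessity of the criterion}
Here we use one more fact, the Ax--Grothendieck theorem: an injective endomorphism of a variety over an algebraically closed field is surjective \cite{Ax69}.

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:converse}
If the scheme-theoretic fibres of $\rho_v$ over closed points are all isomorphic, then a splitting exists.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:interior} the fibres are isomorphic to $Z$. Fix $\sigma\supseteq\sigma_v$, put $\bar\sigma=\sigma/\sigma_v$, and consider $h\colon Z_{\Delta_\sigma}\to U_{\bar\sigma}$. For a chart at a point of $X_\sigma^\circ$, the image of $W\to U_{\bar\sigma}$ is open and contains the fixed point, so it meets every orbit. By Proposition~\ref{prop:local} and equivariance, every closed fibre of $h$ is isomorphic to $Z$.

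\emph{Cones.} Say that a cone of $\Delta_\sigma$ lies over a face $\alpha\subseteq\bar\sigma$ if $\alpha$ is the smallest face containing its image. The orbits of these cones make up $h^{-1}(O(\alpha))$. This set is swept out by torus translates of one fibre, so it is irreducible of dimension $\dim Z+\dim O(\alpha)$. The cone $s(\alpha)$ of its dense orbit therefore has dimension $\dim\alpha$, and is a face of every cone over $\alpha$.

Put $\delta=s(\bar\sigma)$. The map $\delta\to\bar\sigma$ sends interior to interior and, by minimality of $\delta$, boundary to boundary. It is injective, since otherwise a line in its kernel direction would join an interior point to a boundary point. Its image is a subcone of full dimension with boundary in the boundary of $\bar\sigma$, and so equals $\bar\sigma$. Comparing dimensions, the faces of $\delta$ are the cones $s(\alpha)$.

\emph{Lattices.} Let $Q\subseteq Q'$ be the monoids $\bar\sigma^\vee\cap M_{\bar\sigma}$ and $\delta^\vee\cap M_\delta$. In the affine open set of $\delta$, the fibre over the fixed point is supported on $O(\delta)$ and is cut out by the monomials in $Q\setminus0$. It is reduced, so $Q\setminus 0$ generates the ideal $Q'\setminus0$. Then $Q$ contains the indecomposable elements of $Q'$, and $Q=Q'$. Hence $N_\delta\cong N_\sigma/N$, and $N_\sigma=N_\delta\oplus N$.

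\emph{Product.} A ray of $\Delta_\sigma$ over $\alpha\neq0$ contains $s(\alpha)$, so it is a ray of $\delta$. All other rays lie in $N_\R$. Every cone $\epsilon\in\Delta_\sigma$ is therefore the sum of the face $\epsilon\cap\delta$ of $\delta$ and the cone $\epsilon\cap N_\R\in\Phi_v$. So $\Delta_\sigma$ is a subfan of $\delta\times\Phi_v$. The fibre of $h$ over the fixed point is then an open subset of $Z$ which is isomorphic to $Z$. By Ax--Grothendieck it is all of $Z$. Thus $\delta+\eta\in\Delta_\sigma$ for every $\eta\in\Phi_v$, and $\Delta_\sigma=\delta\times\Phi_v$.

Finally, $s(\alpha)$ is the smallest cone over $\alpha$, so it does not depend on $\sigma$. These cones form the required splitting.
\end{proof}

\end{document}
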